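# A short proof of the optimality of rank-based tests for principal components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin, Paindaveine and Verdebout (2010) proved that their signed-rank tests for the eigenvectors and eigenvalues of an elliptical scatter matrix are valid without moment conditions, and that they are locally and asymptotically optimal at a chosen radial density. We give a short proof of this theorem. Both test statistics are read off from the projection of one asymptotically standard normal matrix on the normal space to the null hypothesis. A single expansion then gives their null and non-null limits, and the Neyman–Pearson inequality gives optimality. Curved experiments are not needed. The local asymptotic normality, asymptotic representation and asymptotic linearity results that the original proof takes from earlier papers are proved here. The local power and optimality statements also extend to multiple eigenvalues.

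## 1. Introduction

### 1.1. Hypothesis testing for principal components

Let $X_1,\dots,X_n$ be a sample from an elliptical distribution on $\mathbb R^k$, $k\ge2$, with location $\theta$ and scatter matrix $\Sigma=\sigma^2V$, where $\det V=1$. Write $\lambda_1\ge\dots\ge\lambda_k$ for the eigenvalues of the shape matrix $V$, and $\beta_1,\dots,\beta_k$ for corresponding orthonormal eigenvectors. We consider two null hypotheses.

**(a)** $\lambda_1>\lambda_2$ and $\beta_1=\pm\beta^0$, for a given unit vector $\beta^0$.

**(b)** $\lambda_q>\lambda_{q+1}$ and $\sum_{j>q}\lambda_j=p\sum_j\lambda_j$, for given $1\le q<k$ and $p\in(0,1)$. The alternative is that the left side is smaller.

The Gaussian tests for these problems are due to Anderson (1963). Davis (1977) and Tyler (1981, 1983) extended them to elliptical distributions with finite fourth moments. Hallin, Paindaveine and Verdebout (2010), henceforth HPV, removed the moment conditions by using multivariate signs and ranks. Their main theorem (Propositions 6.2 and 6.3 of HPV) gives the null and local non-null limits of the rank statistics. It also states that, with scores matched to the radial density, the tests are locally asymptotically most stringent for (a) and most powerful for (b). We prove it as Propositions 5.3 and 5.4 below.

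Paindaveine, Remy and Verdebout (2020a, 2020b) later studied Gaussian and sign tests for (a) when the eigenvalue gap shrinks. Fortunati, Delmas and Ollila (2025) derived efficiency bounds for elliptical models by Hilbert space projections. For the rank tests, we know of no proof other than that of HPV.

### 1.2. Local asymptotic normality for principal components

HPV start from the uniform local asymptotic normality (ULAN) theorem of Hallin and Paindaveine (2006). They transfer it to eigenvalue–eigenvector coordinates with a Jacobian of Kollo and Neudecker (1993). These coordinates are curved, so optimality is brought in from a third parametrization. Estimated nuisance parameters are handled by the asymptotic linearity theorem of Hallin, Oja and Paindaveine (2006). Multiple eigenvalues in (b) require a further argument, based on the eigenvector asymptotics of Anderson (1963).

Three observations replace these steps.

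1. Measure a perturbation $d\Sigma$ by $H=\Sigma^{-1/2}\,d\Sigma\,\Sigma^{-1/2}$. The information for the traceless part of $H$ is a multiple of the identity. Eliminating nuisance parameters is therefore an ordinary orthogonal projection.
2. Both hypotheses are $C^1$ constraints on $\Sigma$ itself, even at multiple eigenvalues. The error of a constrained estimator is asymptotically tangent to the constraint, so the same projection removes it.
3. A change of parameter is an affine map of the residuals. The chain rule in $L^2$ then gives ULAN, and contiguity gives asymptotic linearity.

The individual tools are classical. The coordinates $H$ are those of the affine-invariant geometry of covariance matrices [Skovgaard (1984)], and smooth scale-invariant hypotheses appear in Tyler (1983). Sums of eigenvalues are differentiated through the maximum principle of Fan (1949); see Overton and Womersley (1993). The representation of rank statistics follows Hájek and Šidák (1967). Proving linearity by approximation and contiguity goes back to Jurečková (1969), and Hallin, van den Akker and Werker (2015) give a general result based on quadratic mean differentiability. Discretization is Le Cam's device; see Kreiss (1987). The power bounds follow Wald (1943) and Choi, Hall and Schick (1996). Our contribution is the reduction of the HPV theorem to these elementary arguments.

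From Le Cam's theory we cite only the textbook likelihood expansion stated at the start of the Appendix. Like HPV, we take a root-$n$ consistent preliminary estimator as given.

### 1.3. Outline of the paper

Section 2 lists the assumptions and identifies the normal spaces. Section 3 gives ULAN and asymptotic linearity, and Section 4 gives power bounds. Section 5 proves the theorem. The supporting results are proved in the Appendix.

### 1.4. Notation

Symmetric $k\times k$ matrices carry the inner product $\langle A,B\rangle=\operatorname{tr}(AB)$. We write $A^\circ=A-(\operatorname{tr}A/k)I$, and $\mathcal S^\circ$ for the space of traceless symmetric matrices. For $z\in\mathbb R^k\setminus\{0\}$, put $r=\|z\|$ and $u=z/r$. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(\alpha)$. In problem (b), put $c_j=-p$ for $j\le q$ and $c_j=1-p$ for $j>q$, so that the constraint reads $\sum_jc_j\lambda_j=0$.

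A nonrandom sequence $\vartheta_n=(\theta_n,\Sigma_n)$ is *local* at $\vartheta=(\theta,\Sigma)$, with *direction* $(t,H)$, if
$$
\sqrt n\,\Sigma^{-1/2}(\theta_n-\theta)\to t,\qquad H_n:=\sqrt n\,\Sigma^{-1/2}(\Sigma_n-\Sigma)\Sigma^{-1/2}\to H .
$$
Statements about general sequences $\vartheta+O(n^{-1/2})$ reduce to this case by taking subsequences.

## 2. Main assumptions

### 2.1. Elliptical densities

Let $Z$ have density $w(z)$ proportional to $g(\|z\|)$. Then $U=Z/\|Z\|$ is uniform on the sphere and independent of $d=\|Z\|$. Let $G$ be the distribution function of $d$, standardized by $G(1)=1/2$.

The class $\mathcal F_a$ consists of the radial densities $g$ that are locally absolutely continuous on $(0,\infty)$ and satisfy
$$
\mathcal I_k(g):=\mathrm E\,\varphi_g^2(d)<\infty,\qquad \mathcal J_k(g):=\mathrm E\,d^2\varphi_g^2(d)<\infty ,
$$
where $\varphi_g=-\dot g/g$, taken to be zero where $g=0$. Under $\mathrm P_{\vartheta;g}$, the residuals $Z_i(\vartheta)=\Sigma^{-1/2}(X_i-\theta)$, $i\le n$, are independent copies of $Z$.

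We use the standard moment identity
$$
\mathrm E[(U'AU)(U'BU)]=\frac{2\langle A,B\rangle}{k(k+2)}\qquad(A\in\mathcal S^\circ,\ B\text{ symmetric}).\tag{2.1}
$$

### 2.2. Score functions

**Assumption (S).** The function $K:(0,1)\to\mathbb R$ is continuous, is a difference of two increasing square-integrable functions, and has integral $k$.

This is the assumption of HPV, with square-integrability understood, as in Hájek and Šidák (1967), to apply to the monotone parts. Some such reading is necessary. Otherwise, narrow spikes could make $K(1/(n+1))\ge n$, and the statistic $M(\vartheta)$ of Section 5 would not be tight.

Let $K_g(y)=G^{-1}(y)\varphi_g(G^{-1}(y))$, $\mathcal J_k(K)=\int_0^1K^2$ and $\mathcal J_k(K,g)=\int_0^1KK_g$. Put
$$
\kappa_K=\Big(\frac{k(k+2)}{2\mathcal J_k(K)}\Big)^{1/2},\qquad
\gamma_{K,g}=\frac{\mathcal J_k(K,g)}{\{2k(k+2)\mathcal J_k(K)\}^{1/2}},\qquad
\psi_{K,g}(z)=\kappa_KK(G(r))(uu')^\circ ,
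$$
with $\psi_{K,g}=0$ where this is undefined. By (2.1), $\psi_{K,g}(Z)$ is centered and has identity covariance on $\mathcal S^\circ$. For $K=K_g$ we write $\gamma_g$ and $\psi_g$.

### 2.3. Null hypotheses

**Assumption (H).** The null hypothesis is $\Sigma\in\mathcal H=\{\Sigma\in\mathcal O:h(\Sigma)=0\}$, where $\mathcal O$ is an open cone of positive definite matrices. The map $h:\mathcal O\to\mathbb R^m$ is $C^1$, is homogeneous of degree one, and has surjective derivative.

Define $L_\Sigma H=Dh(\Sigma)[\Sigma^{1/2}H\Sigma^{1/2}]$ and $\mathcal T_\Sigma=\ker L_\Sigma$. The orthogonal projection on the $m$-dimensional *normal space* $\mathcal T_\Sigma^\perp$ is $\Pi_\Sigma=L_\Sigma^*(L_\Sigma L_\Sigma^*)^{-1}L_\Sigma$. It is continuous in $\Sigma$ and unchanged when $\Sigma$ is rescaled.

For $\Sigma\in\mathcal H$, Euler's identity, differentiability and the implicit function theorem give, respectively:

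- **(N1)** $\Pi_\Sigma I=0$, so that $\mathcal T_\Sigma^\perp\subset\mathcal S^\circ$.
- **(N2)** $\Pi_\Sigma[\Sigma^{-1/2}(\Sigma_1-\Sigma)\Sigma^{-1/2}]=o(\|\Sigma_1-\Sigma\|)$ as $\Sigma_1\to\Sigma$ within $\mathcal H$.
- **(N3)** Every $(t,H)$ with $\Pi_\Sigma H=0$ is the direction of a local sequence satisfying the null hypothesis.

**Lemma 2.1.** *Both problems satisfy (H).*

*(i) In problem (a), $m=k-1$, and $\mathcal T_\Sigma^\perp=\{\beta^0x'+x\beta^{0\prime}:x\perp\beta^0\}$ for every $\Sigma\in\mathcal H$. Hence $\|\Pi_\Sigma A\|^2=2\|(I-\beta^0\beta^{0\prime})A\beta^0\|^2$.*

*(ii) In problem (b), $m=1$, and $L_\Sigma$ is a positive multiple of $\langle N_\Sigma,\cdot\rangle$. Here $N_\Sigma$ is the matrix of norm one, continuous in $\Sigma$, given by*
$$
N_\Sigma=\{2/a_{p,q}(V)\}^{1/2}\sum_jc_j\lambda_j\beta_j\beta_j',\qquad a_{p,q}(V)=2\sum_jc_j^2\lambda_j^2 .
$$

### 2.4. Estimation of nuisance parameters

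The theorem of HPV concerns constrained, root-$n$ consistent, discretized estimators. We need only the following consequence of these properties.

**Assumption (B).** For every null $\vartheta$, every $g\in\mathcal F_a$ and every $\varepsilon>0$, there are a constant $C$ and nonrandom sets $F_n\subset\mathbb R^k\times\mathcal H$ such that
$$
\liminf_n\mathrm P_{\vartheta;g}\{(\hat\theta,\hat V)\in F_n\}\ge1-\varepsilon ,
$$
where each $F_n$ has at most $C$ points, all within $Cn^{-1/2}$ of $(\theta,V)$.

The estimators of HPV are built as follows. Start from any root-$n$ consistent estimator of $(\theta,V)$. HPV use the median of Hettmansperger and Randles (2002) and the shape estimator of Tyler (1987), which have this property without moment conditions. Discretize by rounding the entries to $n^{-1/2}\mathbb Z$, and rescale the matrix to determinant one. Call the result $(\hat\theta,\check V)$, and write $\check V=\sum_j\check\lambda_j\check\beta_j\check\beta_j'$, with ordered eigenvalues and with eigenvectors chosen by a fixed rule.

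- For (a), keep $\hat\lambda_j=\check\lambda_j$. Obtain $\hat\beta_1,\dots,\hat\beta_k$ by applying Gram–Schmidt to $\beta^0,\check\beta_2,\dots,\check\beta_k$.
- For (b), keep $\hat\beta_j=\check\beta_j$. Obtain $(\hat\lambda_j)$ by projecting $(\check\lambda_j)$ orthogonally on the hyperplane $\sum_jc_j\lambda_j=0$ and rescaling to product one.

In both cases, put $\hat V=\sum_j\hat\lambda_j\hat\beta_j\hat\beta_j'$. Statistics may be defined arbitrarily on events whose probability tends to zero.

**Lemma 2.2.** *These estimators satisfy (B).*

## 3. Uniform local asymptotic normality (ULAN)

### 3.1. Likelihood expansion and asymptotic linearity

Fix $g\in\mathcal F_a$, and define
$$
\ell_{t,H}(z)=\varphi_g(r)\,u't+\tfrac12\{r\varphi_g(r)\,u'Hu-\operatorname{tr}H\}.
$$
The first term is odd in $u$, and $K_g(G(d))=d\varphi_g(d)$ almost surely. With (2.1), this gives
$$
\mathrm E[\psi_{K,g}(Z)\ell_{t,H}(Z)]=\gamma_{K,g}H^\circ,\qquad
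\ell_{0,H^\circ}(Z)=\gamma_g\langle H^\circ,\psi_g(Z)\rangle .\tag{3.1}
$$

**Proposition 3.1.** *Let $\vartheta_n\to\vartheta$, and let $\vartheta_n^*$ satisfy*
$$
\sqrt n\,\Sigma^{-1/2}(\theta_n^*-\theta_n)\to t,\qquad \sqrt n\,\Sigma^{-1/2}(\Sigma_n^*-\Sigma_n)\Sigma^{-1/2}\to H .
$$
*Then $\mathrm E\,\ell_{t,H}(Z)=0$, and $\mathrm P_{\vartheta_n;g}$ and $\mathrm P_{\vartheta_n^*;g}$ are mutually contiguous. The following hold under $\mathrm P_{\vartheta_n;g}$.*

*(i) (ULAN)*
$$
\log\frac{d\mathrm P_{\vartheta_n^*;g}}{d\mathrm P_{\vartheta_n;g}}=n^{-1/2}\sum_i\ell_{t,H}(Z_i(\vartheta_n))-\tfrac12\mathrm E\,\ell_{t,H}^2(Z)+o_{\mathrm P}(1).
$$

*(ii) (Asymptotic linearity) If $\psi(Z)$ is centered and square-integrable, then*
$$
n^{-1/2}\sum_i\{\psi(Z_i(\vartheta_n^*))-\psi(Z_i(\vartheta_n))\}=-\mathrm E[\psi(Z)\ell_{t,H}(Z)]+o_{\mathrm P}(1).
$$

### 3.2. Eigenvalue–eigenvector coordinates

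This subsection serves only to translate our statements into those of HPV. They assume distinct eigenvalues and perturb $\theta$, $\sigma^2$, $\lambda_j$ and $\beta_j$ by $n^{-1/2}$ times $\tau^I$, $\tau^{II}$, $l_j$ and $b_j$. In the limit, $\sum_jl_j/\lambda_j=0$ and $\beta_i'b_j=-\beta_j'b_i$. Differentiating $\Sigma=\sigma^2\sum_j\lambda_j\beta_j\beta_j'$ gives the direction:
$$
t=\Sigma^{-1/2}\tau^I,\qquad
\beta_j'H\beta_j=\frac{\tau^{II}}{\sigma^2}+\frac{l_j}{\lambda_j},\qquad
\beta_i'H\beta_j=\frac{\lambda_i-\lambda_j}{\sqrt{\lambda_i\lambda_j}}\,\beta_j'b_i\quad(i\ne j).\tag{3.2}
$$
This linear correspondence is bijective. By the inverse function theorem, the two parametrizations have the same local sequences.

Substituting (3.2) in Proposition 3.1(i) also gives the ULAN result of HPV, their Proposition 3.1. (The factor $\lambda_h-\lambda_j$ in their matrix $\mathbf L$ should have the opposite sign, which affects no test.) Its four information blocks can be read from
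$$
\mathrm E\,\ell_{t,H}^2(Z)=\frac{\mathcal I_k(g)}k\|t\|^2+\frac{\mathcal J_k(g)-k^2}{4\sigma^4}(\tau^{II})^2
+\gamma_g^2\sum_j\frac{l_j^2}{\lambda_j^2}+2\gamma_g^2\sum_{i<j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j}(\beta_j'b_i)^2 .
$$

## 4. Parametric optimality bounds

Fix $\alpha\in(0,1)$. Call a sequence of tests *valid* if its rejection probability has upper limit at most $\alpha$ along every local null sequence, at every null point and under every $g\in\mathcal F_a$.

Now fix $f\in\mathcal F_a$ and compute powers under $f$. The *envelope* at a local sequence is the supremum, over valid tests, of the upper limit of the power. The *regret* of a test is the envelope minus the lower limit of its power. We use the usual local optimality notions [see Le Cam (1986), Section 11.9]:

- A valid test is *locally asymptotically most powerful* if its regret vanishes along every local sequence in the alternative.
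- It is *locally asymptotically most stringent* if, at each null point, no valid test has a smaller supremum of regret over the local alternatives.

Assume (H), and fix a null point $\vartheta$. Let $\pi_m(\delta)$ be the power of the level-$\alpha$ chi-square test with $m$ degrees of freedom at noncentrality $\delta^2$.

**Proposition 4.1.** *Suppose that the tests $\phi_n$ have asymptotic level at most $\alpha$, under $f$, along all local null sequences at $\vartheta$.*

*(i) If $\vartheta_n$ has direction $(t,H)$ and $\delta=\gamma_f\|\Pi_\Sigma H\|$, then*
$$
\limsup_n\mathrm E_{\vartheta_n;f}\,\phi_n\le\Phi(z_\alpha+\delta).
$$

*(ii) Let $\delta>0$, let $\mu$ be the uniform distribution on $\{H\in\mathcal T_\Sigma^\perp:\gamma_f\|H\|=\delta\}$, and put $\vartheta_n(H)=(\theta,\Sigma+n^{-1/2}\Sigma^{1/2}H\Sigma^{1/2})$. Then*
$$
\limsup_n\int\mathrm E_{\vartheta_n(H);f}\,\phi_n\,d\mu(H)\le\pi_m(\delta).
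$$

These bounds also apply to competitors that are valid under $f$ only.

## 5. Rank-based tests for principal components

### 5.1. Asymptotic representation and asymptotic normality

Let $U_i=Z_i(\vartheta)/\|Z_i(\vartheta)\|$, and let $R_i$ be the rank of $d_i=\|Z_i(\vartheta)\|$ among $d_1,\dots,d_n$. Define
$$
S_K(\vartheta)=\frac1n\sum_iK\Big(\frac{R_i}{n+1}\Big)U_iU_i',\qquad M(\vartheta)=\kappa_K\sqrt n\,S_K(\vartheta)^\circ .
$$
Neither changes when $\Sigma$ is rescaled. Write $\hat S$ and $\hat M$ for their values at $(\hat\theta,\hat V)$.

**Proposition 5.1.** *Assume (S), and let $g\in\mathcal F_a$. The following hold under $\mathrm P_{\vartheta;g}$.*

*(i) $M(\vartheta)=n^{-1/2}\sum_i\psi_{K,g}(Z_i(\vartheta))+o_{L^2}(1)$. In particular, $M(\vartheta)$ is asymptotically standard normal on $\mathcal S^\circ$.*

*(ii) For nonrandom $\vartheta_n=\vartheta+O(n^{-1/2})$, we have $M(\vartheta_n)=M(\vartheta)-\gamma_{K,g}H_n^\circ+o_{\mathrm P}(1)$.*

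The next result contains all the limit distributions needed for the theorem.

**Proposition 5.2.** *Assume (S), (H) and (B). Let $g\in\mathcal F_a$, and let $\vartheta_n$ be local at a null point $\vartheta$, with direction $(t,H)$. Under $\mathrm P_{\vartheta_n;g}$,*
$$
\Pi_{\hat V}\hat M\ \xrightarrow{\ \mathcal L\ }\ \xi+\gamma_{K,g}\Pi_\Sigma H,
$$
*where $\xi$ is standard normal on $\mathcal T_\Sigma^\perp$. The shift is zero if $\vartheta_n$ satisfies the null hypothesis.*

*Proof.* Work first under $\mathrm P_{\vartheta;g}$. Put $\hat H=\sqrt n\,V^{-1/2}(\hat V-V)V^{-1/2}$, which is $O_{\mathrm P}(1)$. The sets $F_n$ of (B) can be enumerated by finitely many nonrandom sequences. Apply Proposition 5.1(ii) to each of them, after multiplying its matrix component by $\sigma^2$. Since $\varepsilon$ is arbitrary,
$$
\hat M=M(\vartheta)-\gamma_{K,g}\hat H^\circ+o_{\mathrm P}(1).
$$
Thus $\hat M$ is tight. Moreover, $\Pi_{\hat V}\to\Pi_\Sigma$ in probability, and $\Pi_\Sigma\hat H^\circ=o_{\mathrm P}(1)$ by (N1) and (N2). Using Proposition 5.1(ii) once more, we get
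$$
\Pi_{\hat V}\hat M=\Pi_\Sigma M(\vartheta)+o_{\mathrm P}(1)=\Pi_\Sigma M(\vartheta_n)+\gamma_{K,g}\Pi_\Sigma H+o_{\mathrm P}(1).
$$
By contiguity, this also holds under $\mathrm P_{\vartheta_n;g}$. Under that law, $M(\vartheta_n)$ has the distribution that $M(\vartheta)$ has under $\mathrm P_{\vartheta;g}$, so Proposition 5.1(i) gives the limit. The last assertion follows from (N2). ∎

### 5.2. Optimal rank-based tests for eigenvectors

For problem (a), the statistic of HPV is
$$
Q_K=\frac{nk(k+2)}{\mathcal J_k(K)}\sum_{j=2}^k(\hat\beta_j'\hat S\beta^0)^2 .
$$

**Proposition 5.3.** *Assume (S) and (B), and let $g\in\mathcal F_a$.*

*(i) Under (a), $Q_K$ is asymptotically $\chi^2_{k-1}$. Along a local sequence with direction $(t,H)$, it is asymptotically noncentral $\chi^2_{k-1}$, with noncentrality $\gamma_{K,g}^2\|\Pi_\Sigma H\|^2$. In the coordinates (3.2), this equals*
$$
\frac{\mathcal J_k^2(K,g)}{4k(k+2)\mathcal J_k(K)}\,r^\beta,\qquad r^\beta=4\sum_{j=2}^k\frac{(\lambda_1-\lambda_j)^2}{\lambda_1\lambda_j}(\beta_j'b_1)^2 .
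$$

*(ii) The test that rejects when $Q_K>\chi^2_{k-1,1-\alpha}$ is valid, with asymptotic size $\alpha$.*

*(iii) If $K=K_f$ with $f\in\mathcal F_a$, this test is locally asymptotically most stringent under $f$.*

*Proof.* By Lemma 2.1(i), $Q_K=\|\Pi_{\hat V}\hat M\|^2$. Parts (i) and (ii) follow from Proposition 5.2 and (3.2).

For (iii), take a local sequence and put $\delta=\gamma_f\|\Pi_\Sigma H\|$. Choose $N\in\mathcal T_\Sigma^\perp$ of norm one with $\langle N,H\rangle=\|\Pi_\Sigma H\|$. The normal space is the same at all null points. By Proposition 5.2, the test that rejects when $\langle N,\hat M\rangle>-z_\alpha$ is therefore valid, and its limiting power is $\Phi(z_\alpha+\delta)$. By Proposition 4.1(i), this is the envelope. The regret of the $Q_K$ test is thus
$$
\Phi(z_\alpha+\delta)-\pi_{k-1}(\delta),\tag{5.1}
$$
which is zero at $\delta=0$.

Now take any valid competitor and any $\delta>0$. By Proposition 4.1(ii) and Fatou's lemma, there is a sequence $\vartheta_n(H)$ with this $\delta$ along which its power has lower limit at most $\pi_{k-1}(\delta)$. This sequence eventually lies in the alternative, by (N2). The competitor's regret there is at least (5.1). Taking the supremum over $\delta$ proves (iii). ∎

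The comparison holds separately for each $\delta$. It therefore also gives stringency when the directions are restricted to any ball $\|t\|^2+\|H\|^2\le R^2$.

### 5.3. Optimal rank-based tests for eigenvalues

For problem (b), the statistic of HPV is
$$
T_K=\Big(\frac{nk(k+2)}{\mathcal J_k(K)\,a_{p,q}(\hat V)}\Big)^{1/2}\sum_jc_j\hat\lambda_j\,\hat\beta_j'\hat S\hat\beta_j .
$$

**Proposition 5.4.** *Assume (S) and (B), and let $g\in\mathcal F_a$.*

*(i) Under (b), $T_K$ is asymptotically standard normal. Along a local sequence with direction $(t,H)$, it is asymptotically normal with variance one and mean $\gamma_{K,g}\langle N_\Sigma,H\rangle$. In the coordinates (3.2), this mean equals*
$$
\frac{\mathcal J_k(K,g)}{\{k(k+2)\,a_{p,q}(V)\,\mathcal J_k(K)\}^{1/2}}\,r^\Lambda,\qquad r^\Lambda=\sum_jc_jl_j .\tag{5.2}
$$

*(ii) The test that rejects when $T_K<z_\alpha$ is valid, with asymptotic size $\alpha$.*

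*(iii) If $K=K_f$ with $f\in\mathcal F_a$, this test is locally asymptotically most powerful under $f$ against $\sum_jc_j\lambda_j<0$.*

*Proof.* When $\hat V\in\mathcal H$, the matrix $N_{\hat V}$ is traceless, so $T_K=\langle N_{\hat V},\Pi_{\hat V}\hat M\rangle$. Also $N_{\hat V}\to N_\Sigma$ in probability. Parts (i) and (ii) follow from Proposition 5.2 and (3.2). The term in $\tau^{II}$ vanishes because $\sum_jc_j\lambda_j=0$.

A local sequence in the alternative has $\langle N_\Sigma,H\rangle\le0$. For $K=K_f$, the limiting power under $f$ is therefore
$$
\Phi(z_\alpha-\gamma_f\langle N_\Sigma,H\rangle)=\Phi(z_\alpha+\gamma_f\|\Pi_\Sigma H\|).
$$
This is the bound of Proposition 4.1(i). ∎

**Remark.** Proposition 6.3(i) of HPV prints an extra factor $4$ under the square root in (5.2). This is a misprint: their formula (6.5) and Proposition 6.1 also lead to (5.2). As a check, with Gaussian scores and data, (5.2) becomes $r^\Lambda/\sqrt{a_{p,q}(V)}$. This is the shift of Anderson's statistic.

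## Appendix

We use the following result [van der Vaart (1998), Theorem 7.2 and Example 6.5]. Let $w_\omega$ be probability densities indexed by a Euclidean neighborhood of zero, with $w_0=w$. Suppose that, for some $\ell_\omega$ linear in $\omega$,
$$
\big\|w_\omega^{1/2}-w^{1/2}-\tfrac12\ell_\omega w^{1/2}\big\|_2=o(\|\omega\|).\tag{A.1}
$$
Then $\ell_\omega(Z)$ is centered and square-integrable. If $\omega_n\to\omega$ and the $Z_i$ are independent with density $w$, then
$$
\sum_{i\le n}\log\frac{w_{\omega_n/\sqrt n}}{w}(Z_i)=n^{-1/2}\sum_{i\le n}\ell_\omega(Z_i)-\tfrac12\mathrm E\,\ell_\omega^2(Z)+o_{\mathrm P}(1),
$$
and the two sequences of product measures are mutually contiguous.

**Proof of Lemma 2.1.** (i) Let $\mathcal O$ be the set where $\beta^{0\prime}\Sigma\beta^0$ exceeds the second largest eigenvalue of $\Sigma$. Let $h(\Sigma)=(I-\beta^0\beta^{0\prime})\Sigma\beta^0$. This map is linear and onto $(\beta^0)^\perp$, and its zero set in $\mathcal O$ is hypothesis (a). On that set,
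$$
L_\Sigma H=(\beta^{0\prime}\Sigma\beta^0)^{1/2}\,\Sigma^{1/2}(I-\beta^0\beta^{0\prime})H\beta^0 .
$$
So $H\in\mathcal T_\Sigma$ exactly when $x'H\beta^0=0$ for all $x\perp\beta^0$, which proves (i).

(ii) Let $\mathcal O=\{\lambda_q>\lambda_{q+1}\}$ and $h(\Sigma)=\sigma^2\sum_jc_j\lambda_j$. For an orthogonal projector $P$ of rank $q$, the numbers $\beta_j'P\beta_j$ lie in $[0,1]$ and sum to $q$. Hence
$$
h(\Sigma)=\min_P\,\langle(1-p)I-P,\Sigma\rangle .
$$
On $\mathcal O$ the minimizer is unique, and gives $(1-p)I-P=\sum_jc_j\beta_j\beta_j'=:C_\Sigma$. Uniqueness and compactness make $C_\Sigma$ continuous. The minimum property gives
$$
\langle C_{\Sigma_1},\Sigma_1-\Sigma\rangle\le h(\Sigma_1)-h(\Sigma)\le\langle C_\Sigma,\Sigma_1-\Sigma\rangle .
$$
So $h$ is $C^1$, with gradient $C_\Sigma\neq0$. Finally, $L_\Sigma H=\langle C_\Sigma\Sigma,H\rangle$, and $C_\Sigma\Sigma$ is a positive multiple of $N_\Sigma$. ∎

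**Proof of Lemma 2.2.** With probability close to one, the rounded estimator lies among a bounded number of grid points within $O(n^{-1/2})$ of $(\theta,V)$. The final estimator is a function of it. So it suffices to show that $\check V-V=O(n^{-1/2})$ implies $\hat V-\check V=O(n^{-1/2})$ and, eventually, $\hat V\in\mathcal H$. Weyl's inequality gives $\check\lambda_j-\lambda_j=O(n^{-1/2})$.

In (a), the identity $(\check\lambda_j-\lambda_1)\check\beta_j'\beta^0=\check\beta_j'(\check V-V)\beta^0$ gives $\check\beta_j'\beta^0=O(n^{-1/2})$ for $j\ge2$. Gram–Schmidt therefore moves these vectors by $O(n^{-1/2})$, and
$$
\hat V-\check V=\sum_{j\ge2}(\check\lambda_j-\check\lambda_1)(\hat\beta_j\hat\beta_j'-\check\beta_j\check\beta_j')=O(n^{-1/2}).
$$
In (b), $\sum_jc_j\check\lambda_j=O(n^{-1/2})$, so $\hat\lambda_j-\check\lambda_j=O(n^{-1/2})$. In both cases the required eigenvalue gap persists for large $n$, and then $\hat V\in\mathcal H$ by construction. ∎

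**Proof of Proposition 3.1.** *Step 1: the chain rule in $L^2$.* For $\varepsilon>0$, the function $(g+\varepsilon)^{1/2}$ is locally absolutely continuous. Since $\dot g=0$ almost everywhere on $\{g=0\}$, its derivative is dominated by the locally integrable function $\frac12|\varphi_g|g^{1/2}$. Letting $\varepsilon\downarrow0$ shows that $g^{1/2}$ is locally absolutely continuous, with derivative $-\frac12\varphi_gg^{1/2}$. Thus $v=w^{1/2}$ has gradient $\nabla v=-\frac12\varphi_g(r)vu$, and $g\in\mathcal F_a$ gives
$$
v_*:=v+(1+r)\|\nabla v\|\in L^2(\mathbb R^k).
$$

For small $\omega=(t,B)\in\mathbb R^k\times\mathbb R^{k\times k}$, put
$$
A_\omega z=z-t-Bz,\qquad W_\omega F=\det(I-B)^{1/2}\,F\circ A_\omega,\qquad w_\omega=(W_\omega v)^2 .
$$
Put also $\ell_\omega=\ell_{t,B+B'}=\varphi_g(r)u'(t+Bz)-\operatorname{tr}B$. Each $W_\omega$ is an isometry of $L^2$. Moreover, $W_\omega F\to F$ in $L^2$ as $\omega\to0$. This is clear for continuous $F$ with compact support, and extends by density.

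The segment $A_{s\omega}z$, $0\le s\le1$, avoids the origin unless $z$ lies on the curve $s\mapsto s(I-sB)^{-1}t$. That curve is a null set because $k\ge2$. Off it, $\|A_{s\omega}z\|$ is smooth and piecewise monotone in $s$, so $s\mapsto W_{s\omega}v(z)$ is absolutely continuous. With $y=A_{s\omega}z$, its derivative is
$$
\det(I-sB)^{1/2}\Big\{-\tfrac12\operatorname{tr}[(I-sB)^{-1}B]\,v(y)-(t+Bz)'\nabla v(y)\Big\}.
$$
Since $\|z-y\|=O(\|\omega\|)(1+\|y\|)$, the expression in braces equals $\frac12(\ell_\omega v)(y)+O(\|\omega\|^2)v_*(y)$, uniformly in $s$ and $y$. Integrating over $s$ and applying Minkowski's inequality gives
$$
\|W_\omega v-v-\tfrac12\ell_\omega v\|_2\le\tfrac12\sup_{0\le s\le1}\|W_{s\omega}(\ell_\omega v)-\ell_\omega v\|_2+O(\|\omega\|^2).
$$
The function $\ell_\omega v$ is a combination of finitely many fixed $L^2$ functions, with coefficients $O(\|\omega\|)$. The right side is therefore $o(\|\omega\|)$, which proves (A.1).

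*Step 2: ULAN.* Let $\omega_n=(t_n,B_n)$, where
$$
t_n=\sqrt n\,(\Sigma_n^*)^{-1/2}(\theta_n^*-\theta_n),\qquad B_n=\sqrt n\,\{I-(\Sigma_n^*)^{-1/2}\Sigma_n^{1/2}\}.
$$
Write $A_n$ and $w_n$ for $A_\omega$ and $w_\omega$ at $\omega=\omega_n/\sqrt n$. Then $Z_i(\vartheta_n^*)=A_nZ_i(\vartheta_n)$. So the $Z_i(\vartheta_n)$ have density $w$ under $\mathrm P_{\vartheta_n;g}$ and density $w_n$ under $\mathrm P_{\vartheta_n^*;g}$.

Clearly $t_n\to t$. Since the matrix square root is smooth, $B_n$ has a limit $B$. The identity
$$
(I-B_n/\sqrt n)'(I-B_n/\sqrt n)=\Sigma_n^{1/2}(\Sigma_n^*)^{-1}\Sigma_n^{1/2}
$$
gives $B+B'=H$. The cited result now yields (i), the centering and contiguity.

*Step 3: linearity.* It suffices to treat real-valued $\psi$. Suppose first that $\psi$ is bounded and continuous. The variance of the left side of (ii) is at most $\mathrm E\{\psi(A_nZ)-\psi(Z)\}^2$, which tends to zero. By (A.1) and the Cauchy–Schwarz inequality, $\sqrt n(w_n-w)\to\ell_{t,H}w$ in $L^1$. Since $\int(\psi\circ A_n)w_n=\int\psi w=0$, the mean of the left side is
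$$
-\int(\psi\circ A_n)\sqrt n\,(w_n-w)\longrightarrow-\int\psi\,\ell_{t,H}\,w .
$$

For general $\psi$, choose bounded, continuous, centered $\psi_j\to\psi$ in $L^2(w)$. Let $j_n\to\infty$ so slowly that (ii) holds with $\psi_{j_n}$ in place of $\psi$, and put $\rho_n=\psi-\psi_{j_n}$. Then $\mathrm E[\rho_n\ell_{t,H}]\to0$, and $n^{-1/2}\sum_i\rho_n(Z_i(\vartheta_n))\to0$ in quadratic mean under $\mathrm P_{\vartheta_n;g}$. Likewise, $n^{-1/2}\sum_i\rho_n(Z_i(\vartheta_n^*))\to0$ in quadratic mean under $\mathrm P_{\vartheta_n^*;g}$. By contiguity, the latter sum also tends to zero in probability under $\mathrm P_{\vartheta_n;g}$. This proves (ii). ∎

**Proof of Proposition 4.1.** Let $\mathrm P$ and $\mathrm Q$ be probability measures, and let $L$ be the density of the $\mathrm P$-absolutely continuous part of $\mathrm Q$. For any test $\phi$ and any $c>0$, the Neyman–Pearson inequality reads
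$$
\mathrm E_{\mathrm Q}\phi-c\,\mathrm E_{\mathrm P}\phi\le\int(d\mathrm Q-c\,d\mathrm P)^+=1-\mathrm E_{\mathrm P}\min(L,c).\tag{A.2}
$$
We also note that, if $\mathrm EL=1$ and $\mathrm P(L>c)=\alpha$, then
$$
c\alpha+1-\mathrm E\min(L,c)=\mathrm E[L\,1_{\{L>c\}}].\tag{A.3}
$$

(i) By (N3), there is a local null sequence $\vartheta_n^0$ with direction $(t,H-\Pi_\Sigma H)$. By Proposition 3.1(i) and (3.1), the likelihood ratio of $\vartheta_n$ to $\vartheta_n^0$ converges in law, under $\vartheta_n^0$, to $L=\exp(\delta\zeta-\delta^2/2)$, with $\zeta$ standard normal. If $\delta>0$, choose $c$ with $\mathrm P(L>c)=\alpha$ and pass to the limit in (A.2). By (A.3), the bound is $\Phi(z_\alpha+\delta)$. If $\delta=0$, take $c=1$ in (A.2).

(ii) Let $L_n(H)$ be the likelihood ratio of $\vartheta_n(H)$ to $\vartheta$. Put
$$
\xi_n=n^{-1/2}\sum_i\Pi_\Sigma\psi_f(Z_i(\vartheta)),\qquad e(H,x)=\exp(\gamma_f\langle H,x\rangle-\delta^2/2).
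$$
Under $\mathrm P_{\vartheta;f}$, the sequence $\xi_n$ converges in law to a standard normal $\xi$ on $\mathcal T_\Sigma^\perp$. For each $H$, we have $L_n(H)-e(H,\xi_n)\to0$ in probability.

Truncate both terms at a constant $b$. By bounded convergence, the difference of their $\mu$-integrals tends to zero in $L^1$. Letting first $n$ and then $b$ tend to infinity gives
$$
\liminf_n\mathrm E\min\Big(\int L_n\,d\mu,\,c\Big)\ge\mathrm E\min(L,c),
$$
where
$$
L=\int e(H,\xi)\,d\mu(H)=e^{-\delta^2/2}\int\cosh(\gamma_f\langle H,\xi\rangle)\,d\mu(H).
$$
This is a strictly increasing function of $\|\xi\|$. Choose $c$ so that $\{L>c\}=\{\|\xi\|^2>\chi^2_{m,1-\alpha}\}$, and apply (A.2) with $\mathrm P=\mathrm P_{\vartheta;f}$ and $\mathrm Q=\int\mathrm P_{\vartheta_n(H);f}\,d\mu(H)$. By (A.3), the limiting bound is $\pi_m(\delta)$. ∎

**Proof of Proposition 5.1.** (i) Given the distances, the matrices $(U_iU_i')^\circ$ are independent and centered, with squared norm $1-1/k$. The mean squared remainder is therefore
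$$
\kappa_K^2(1-1/k)\,\mathrm E\Big\{K\Big(\frac{R_1}{n+1}\Big)-K(G(d_1))\Big\}^2 .
$$
The expression in braces tends to zero in probability, by the law of large numbers and the continuity of $K$. It remains to check that its square is uniformly integrable.

By (S), $K^2\le F_++F_-$ for nonnegative integrable functions $F_+$ and $F_-$, with $F_+$ increasing and $F_-$ decreasing. If $\eta$ is an independent uniform variable on $(0,1)$, then
$$
K^2\Big(\frac{R_1}{n+1}\Big)\le F_+\Big(\frac{R_1+\eta}{n+1}\Big)+F_-\Big(\frac{R_1-\eta}{n+1}\Big).
$$
Both arguments on the right have densities bounded by $2$, and $G(d_1)$ is uniform. This gives uniform integrability.

(ii) We may assume that $\vartheta_n$ has a direction $(t,H)$. The remainder in (i), computed at $\vartheta_n$, has the same law under $\mathrm P_{\vartheta_n;g}$ as the remainder at $\vartheta$ has under $\mathrm P_{\vartheta;g}$. By contiguity, it is $o_{\mathrm P}(1)$ under $\mathrm P_{\vartheta;g}$ as well. Now apply Proposition 3.1(ii) to $\psi_{K,g}$ and use (3.1). ∎
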